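\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\allowdisplaybreaks

\title{Sharp balance bounds for equity pay in networked teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A principal divides equity among agents whose efforts are complements along a weighted network. Dasaratha, Golub, and Shah showed that if all agents are equally productive on their own, optimal shares are proportional to efforts and are balanced across neighborhoods. We remove the assumption of equal productivity. For every network and all standalone productivities, each of their three conclusions, with neighborhood totals adjusted for own productivity, holds within a factor of $\sqrt2$. In particular, an agent's fraction of the team's equity is always within a factor of $\sqrt2$ of his fraction of its effort. We also find the best possible factor at every level of heterogeneity: it is $(\sqrt{\eta^2+8}-\eta)/2$, where $\eta$ is the ratio of the lowest standalone productivity to the highest. The case $\eta=1$ is the original theorem.
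\end{abstract}

\maketitle

\section{Introduction}

The members of a team differ in whom they complement and in what they can do alone. A principal who pays them in equity has to weigh both. Will she pay some of them far more per unit of effort than others? How much of what is known about teams of equals carries over?

The benchmark is the model of \citet*{DGS23}, henceforth DGS. Team performance is the sum of a standalone term, which is linear in efforts, and a term for pairwise complementarities. Their main theorem says that an optimal contract has three properties. All paid agents have the same weighted total of equity in their neighborhoods. Efforts are proportional to shares. And all paid agents have the same weighted total of effort in their neighborhoods. The theorem requires every agent to have the same standalone productivity, and DGS point out that exact balance is lost otherwise.

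This paper determines exactly how much can be lost.

\subsection*{Balance among unequal agents.}
Suppose that the lowest standalone productivity among paid agents is at least $\eta$ times the highest. Theorem~\ref{t:main} shows that the three properties hold within the factor
\begin{equation}\label{e:k}
k(\eta)=\frac{\sqrt{\eta^2+8}-\eta}{2},
\end{equation}
once each agent's own productivity is counted along with his neighborhood. The factor is best possible for every $\eta$, for each property, and in both directions. It equals $1$ for equally productive agents and about $1.19$ when productivities differ by a factor of two. It is always below $\sqrt2$, whatever the network, the size of the team, or the strength of complementarities.

The principal's first-order conditions give no such universal bound. The proof uses her second-order conditions, which allow the paid agents to be represented as points in a Euclidean space. The bounds then become inequalities about a distribution of points.

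\subsection*{Implications.}
The efforts per share of any two paid agents differ by a factor of less than $3/2$. As complementarities grow strong, the original balance conditions, with no adjustment for productivity, are restored at an explicit rate. DGS assert this limit without proof. We also show that the closed form available for equal agents has no analogue here: with three agents, the cheapest allocation reaching a given performance need not be expressible by radicals.

\subsection*{Literature}
The model joins moral hazard in teams \citep{H82} to the network game of \citet*{BCZ}. Apart from DGS, the closest work is \citet*{DGS24}. For general technologies and preferences, they show that an optimal contract equalizes the product of marginal productivity, centrality, and responsiveness to pay. In our setting this is the first-order condition \eqref{e:foc} below, whose terms all depend on the contract. They solve the linear-quadratic model explicitly when the network has rank one or standalone productivities are equal. \citet*{CMO}, who obtain closed forms in a model with spillovers in effort costs, note that no explicit characterization is available for general networks with unequal standalone productivities. That is the case treated here. \citet{Z24} reduces team contracting to convex programs for a class of separable technologies.

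Several tools are borrowed. Minimizing pay at a fixed level of performance follows DGS and, before them, \citet{GH83}. Step~3 of the main proof adapts a comparison of extreme agents that DGS credit to Michael Ostrovsky. The Euclidean representation uses a theorem of \citet{S35}.

\section{Model}

The set of agents is $N=\{1,\dots,n\}$, and agent $i$ chooses a hidden effort $a_i\ge0$. The network is a symmetric nonnegative matrix $\G$ with zero diagonal. Agent $i$ has \emph{standalone productivity} $b_i>0$, and $\beta>0$ scales the complementarities. Team performance is
\[
Y(\ba)=\sum_i b_ia_i+\frac\beta2\sum_{i,j}G_{ij}a_ia_j .
\]
The project yields $1$ with probability $P(Y)$ and $0$ otherwise. The function $P:\mathbb R_{\ge0}\to[0,1)$ is strictly increasing, concave, and twice differentiable, so $P'>0$. An \emph{allocation} $\bs\ge0$ promises agent $i$ the share $\sigma_i$ of the output, and his payoff is $\sigma_iP(Y(\ba))-a_i^2/2$. He is \emph{active} if $\sigma_i>0$.

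\subsection{Objectives}
Each allocation induces a unique equilibrium $\ba^*$ (Proposition~\ref{p:eq}), with performance $Y^*$. As in DGS, the principal has one of two objectives. Under the \emph{residual profit} objective she maximizes $(1-\sum_i\sigma_i)P(Y^*)$. Under the \emph{success probability} objective she maximizes $P(Y^*)$ subject to $\sum_i\sigma_i\le1$. An allocation is \emph{optimal} if it solves either problem.

\subsection{Discussion of modeling assumptions}
The model of DGS is the case $\bb=\mathbf 1$, and general $\bb$ is the extension they raise in their Section~6.1. Unequal costs $\gamma_ia_i^2/2$ are covered as well. Measuring effort as $\sqrt{\gamma_i}\,a_i$ gives the model above, with productivities $b_i/\sqrt{\gamma_i}$ and links $G_{ij}/\sqrt{\gamma_i\gamma_j}$.

\section{The intensive margin: Shares and actions of unequal agents}

We first express the principal's problem in terms of efforts, and then state the main result. Proofs are in the appendices.

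\subsection{Equilibrium and the cost of effort}
Define agent $i$'s \emph{marginal productivity} and the \emph{incentive cost} of a profile by
\[
m_i(\ba)=b_i+\beta(\G\ba)_i,\qquad S(\ba)=\sum_i\frac{a_i}{m_i(\ba)} .
\]
The following fact is known \citep{DGS23,DGS24}; a short proof is included for completeness.

\begin{proposition}\label{p:eq}
Every allocation has a unique Nash equilibrium. It is the unique nonnegative solution of $a_i=\sigma_iP'(Y(\ba))\,m_i(\ba)$, $i\in N$.
\end{proposition}

Thus every profile $\ba\ge0$ is induced by exactly one allocation, whose shares sum to $S(\ba)/P'(Y(\ba))$.

\subsection{Balance bounds in the optimal contract}
For an allocation $\bs^*\neq0$, let
\[
\mu=\frac{\sum_ia_i^*}{\sum_i\sigma_i^*},\qquad \theta=\frac{\mu}{P'(Y^*)} .
\]
Here $\mu$ is the team's effort per share. By Proposition~\ref{p:eq}, $\theta$ is its average marginal productivity, weighted by equity.

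\begin{theorem}\label{t:main}
Let $\bs^*\ne0$ be optimal, and let $\eta\in(0,1]$ satisfy $b_i\ge\eta b_j$ for all active $i$ and $j$. Let $k=k(\eta)<\sqrt2$ be given by \eqref{e:k}. Then the following hold for every active agent $i$.
\begin{enumerate}
\item[(a)] \textbf{Neighborhood equity:} $\ \theta/k\le b_i+\beta\mu(\G\bs^*)_i\le k\theta$.
\item[(b)] \textbf{Actions and shares:} $\ \mu/k\le a_i^*/\sigma_i^*\le k\mu$.
\item[(c)] \textbf{Neighborhood actions:} $\ \theta/k\le b_i+\beta(\G\ba^*)_i\le k\theta$.
\end{enumerate}
For every $\eta$ and under each objective, none of these six inequalities remains valid with a smaller constant in place of $k$, even for three agents.
\end{theorem}

When $\bb=\mathbf 1$ we may take $\eta=k=1$. Part (a) then says that $(\G\bs^*)_i$ equals a constant $c$ satisfying $1+\beta\mu c=\mu/P'(Y^*)$. Parts (b) and (c) say that $\ba^*=\mu\bs^*$ and $(\G\ba^*)_i=\mu c$. These are the three identities in Theorem~1 of DGS.

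In general, part (a) says that neighborhood equity must make up for low standalone productivity. Part (b) gives a restriction that involves no parameter of the model:
\[
\frac1{\sqrt2}\cdot\frac{a_i^*}{\sum_ja_j^*}\ \le\ \frac{\sigma_i^*}{\sum_j\sigma_j^*}\ \le\ \sqrt2\cdot\frac{a_i^*}{\sum_ja_j^*}.
\]

The extreme cases all come from one network, in which a strong individual competes for equity with a complementary pair.

\begin{example}\label{ex}
Fix $\eta<1$ and $k=k(\eta)$. Let
\[
\bb=(\eta,\eta,1),\qquad G_{12}=\frac{4(k^2-1)}{k^2},\qquad G_{13}=G_{23}=\frac{k^2-1}{k}.
\]
Given any $P$, choose $\beta$ with $P'(1/\beta)=1/\beta$. Appendix~\ref{a:three} shows that every allocation with $\sigma_1=\sigma_2$ and total $1$ maximizes the success probability. At each of them with all agents active, agent $3$ supplies $k$ times as much effort per share as the others. The lower bounds are approached by agent $1$ as $\sigma_3\to1$, and the upper bounds by agent $3$ as $\sigma_3\to0$. A small perturbation does the same for residual profit.
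\end{example}

\subsubsection{Intuition for Theorem~\ref{t:main}}
An optimal profile minimizes $S$ among profiles with the same performance. The first-order condition is that, for some $\lambda$ and all active $i$,
\begin{equation}\label{e:foc}
\frac1{m_i^2}-\sum_j\frac{\beta G_{ij}}{m_im_j}\cdot\frac{a_j}{m_j}=\lambda .
\end{equation}
This alone permits great imbalance. Take an isolated agent with $b_3=1$ and a linked pair with $b_1=b_2=\eta$, whose efforts are such that $m_1=m_2=\eta^{1/3}$. Then \eqref{e:foc} holds with $\lambda=1$, while $m_3/m_1\to\infty$ as $\eta\to0$.

That profile is not optimal, because the pair has increasing returns to equity. The second-order condition rules out such splits. We show that it forces $G_{ij}/(m_im_j)$ to be proportional to $|p_i-p_j|^2$ for some points $p_i$ in a Euclidean space. Put their center of mass, weighted by equity, at the origin. In suitable units, \eqref{e:foc} then says that $\sigma_i/a_i$ is proportional to $\sqrt{1+|p_i|^2}$. An agent far from the center has strong complementarities, and these cannot exceed his whole marginal productivity. In a centrally symmetric configuration this gives $|p_i|<1$, which explains the factor $\sqrt2$. Most of the proof is spent showing that asymmetry does not enlarge the factor.

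\section{Implications}

Theorem~\ref{t:main} compares each agent with the team average. The same representation lets us compare agents with each other.

\subsection{Comparing two agents}

\begin{proposition}\label{p:pair}
Under the hypotheses of Theorem~\ref{t:main}, for any active $i$ and $j$, the ratio of $a_i^*/\sigma_i^*$ to $a_j^*/\sigma_j^*$ is less than $3/2$ and at most $\eta^{-1/3}$.
\end{proposition}

Example~\ref{ex} shows that $3/2$ cannot be replaced by a number below $\sqrt2$. We have not determined the best constant for this pairwise comparison.

\subsection{Strong complementarities}
When $\beta$ is large, standalone productivities can be dropped from the balance conditions.

\begin{proposition}\label{p:strong}
Suppose $\bar g=\max_{i,j}G_{ij}>0$. Let $\bs^*\neq0$ be optimal, and put
\[
\varepsilon=\frac{2\max_ib_i}{\sqrt{\beta\bar gY^*}} .
\]
For each of $(\G\bs^*)_i$, $a_i^*/\sigma_i^*$, and $(\G\ba^*)_i$, the minimum over active agents is at least $1-3\varepsilon$ times the maximum. For fixed $\G$, $\bb$, and $P$, we have $\varepsilon=o(\beta^{-1/2})$ as $\beta\to\infty$.
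\end{proposition}

\section{Discussion}

\subsection{Closed forms}
With equal productivities, DGS show that optimal shares are proportional to $\widetilde\G^{-1}\mathbf 1$ whenever the active subnetwork $\widetilde\G$ is invertible. One might hope for a similar formula with general $\bb$. There is none built from arithmetic operations and roots, even if the target performance is given.

\begin{proposition}\label{p:galois}
Let $\G$ be the unweighted triangle, $\beta=1$, and $\bb=(\frac32,\frac32,1)$. At the allocation that induces performance $\frac54$ with the least total equity, the ratio $\sigma_3/\sigma_1$ is not expressible by radicals over $\mathbb Q$.
\end{proposition}

\subsection{Complementarities among more than two agents}
The universal bound depends on complementarities being pairwise. Take $r$ agents and $\gamma\in(r^{-1/2},1)$, and let
\[
Y=A+w,\qquad A=\sum_{i<r}a_i,\qquad w=\gamma a_r\prod_{i<r}\big((r-1)a_i\big).
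\]
Suppose the principal selects the equilibrium and wants $Y=1$ at least cost. The cost is still $S=\sum_{i:a_i>0}a_i/m_i$, with $m_i=\partial Y/\partial a_i$, and it equals $1$ if $a_r=0$. If the first $r-1$ efforts are equal, then
\[
S=\frac{(1-w)^2}{1+(r-2)w}+\frac{w}{\gamma^2(1-w)^{2r-2}},
\]
whose derivative at $w=0$ is $\gamma^{-2}-r<0$. So a cheapest profile has $S<1$ and $a_r>0$. It also has $m_r\le\gamma A^{r-1}\le\gamma$, and hence $\sum_ia_i=A+w/m_r\ge1$. Agent $r$'s fraction of equity divided by his fraction of effort is $\sum_ia_i/(Sm_r)>1/\gamma$. Since $1/\gamma$ can be arbitrarily close to $\sqrt r$, no constant works for all orders of interaction.

\appendix

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{p:eq}]
Each payoff is strictly concave in own effort, with nonnegative slope at zero. So equilibria are pure and are the solutions of the stated equations. Inactive agents choose zero. The function $P(Y(\ba))-\sum_{i:\sigma_i>0}a_i^2/(2\sigma_i)$ of the active efforts has a maximizer, which is interior and solves the equations.

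Let $\ba$ and $\ba'$ be equilibria with $Y(\ba)\ge Y(\ba')$. Let $\chi$ be the largest ratio $a_i/a_i'$ among active agents. If $\chi>1$, then at an agent attaining it,
\[
a_i=\sigma_iP'(Y(\ba))m_i(\ba)<\chi\,\sigma_iP'(Y(\ba'))m_i(\ba')=\chi a_i',
\]
a contradiction. So $\ba\le\ba'$, and $Y(\ba)\ge Y(\ba')$ forces equality.
\end{proof}

For $y>0$, let $S_{\min}(y)=\min\{S(\ba):\ba\ge0,\ Y(\ba)=y\}$. Both $S$ and $Y$ are strictly increasing along rays from the origin, so $S_{\min}$ is strictly increasing.

\begin{lemma}\label{l:cost}
If $\bs^*\ne0$ is optimal, then $S(\ba^*)=S_{\min}(Y^*)$. Conversely, if $S_{\min}(y)=P'(y)$, then every profile attaining $S_{\min}(y)$ is induced by an allocation that maximizes the success probability.
\end{lemma}

\begin{proof}
A profile with performance $Y^*$ and lower $S$ uses less equity. This raises residual profit, since $P(Y^*)>0$. Scaling that profile up slightly raises the success probability and keeps total equity below its original level. For the converse, any performance $y'>y$ needs total equity at least $S_{\min}(y')/P'(y')>1$.
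\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We prove the inequalities here and their sharpness in Appendix~\ref{a:three}. Drop the inactive agents and the stars, and write $m_i=m_i(\ba)$ and $S=S(\ba)$. By Lemma~\ref{l:cost}, $\ba$ is an interior minimizer of the incentive cost on its level set of $Y$. Since $a_i/\sigma_i=P'(Y)m_i$, parts (b) and (c) both say that $1/k\le m_i/\theta\le k$. We often use the fact that $k$ is the positive root of
\[
k^2+\eta k=2 .
\]

\medskip
\textit{\textbf{Step 1}: Use the second-order condition.} Define
\[
t_i=\frac{a_i}{m_i},\quad f_i=\frac1{m_i^2},\quad \pi_i=a_im_i,\quad e_i=\frac{b_i}{m_i}\in(0,1],\quad H_{ij}=\frac{\beta G_{ij}}{m_im_j}.
\]
Then $t_i=f_i\pi_i$ and $(H\pi)_i=1-e_i$. We claim that
\begin{equation}\label{e:cnd}
z^THz\le0\quad\text{whenever }\mathbf 1^Tz=0 .
\end{equation}

Replace each $a_i$ by $a_i+z_i/m_i$. Performance changes by $\mathbf 1^Tz+\frac12z^THz$, and the incentive cost becomes
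\[
\sum_i\frac{t_i+f_iz_i}{1+(Hz)_i}=S+(f-Ht)^Tz+\sum_i(Hz)_i\big(t_i(Hz)_i-f_iz_i\big)+O(|z|^3).
\]
The first-order condition is therefore $f-Ht=\lambda\mathbf 1$, which is \eqref{e:foc}. Multiplying by $\pi^T$ gives $\lambda\sum_i\pi_i=\sum_it_ie_i$, so $\lambda>0$. The second-order condition is
\begin{equation}\label{e:soc}
\sum_it_i(Hz)_i\Big(\frac{z_i}{\pi_i}-(Hz)_i\Big)+\frac\lambda2z^THz\le0\quad\text{whenever }\mathbf 1^Tz=0 .
\end{equation}

Suppose \eqref{e:cnd} fails. Let $z$ maximize $z^THz$ subject to $\mathbf 1^Tz=0$ and $\sum_iz_i^2/\pi_i=1$, and call the maximum $\omega>0$. With $v_i=z_i/\pi_i$, the Lagrange condition reads $Hz=\omega v+\omega'\mathbf 1$ for some scalar $\omega'$. Also
\[
\omega\le\sum_{i,j}H_{ij}\pi_i\pi_j\frac{v_i^2+v_j^2}2=\sum_i\pi_iv_i^2(1-e_i)<1 .
\]
Put $x=v-Hz$. Then $t^Tx=(f-Ht)^Tz=0$ and $Hz=(\omega x+\omega'\mathbf 1)/(1-\omega)$. The left side of \eqref{e:soc} thus equals
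\[
\frac{\omega}{1-\omega}\sum_it_ix_i^2+\frac{\lambda\omega}2>0 .
\]
This contradiction proves \eqref{e:cnd}.

\medskip
\textit{\textbf{Step 2}: Represent the agents as points.} The theorem of \citet{S35} states that a symmetric matrix with zero diagonal satisfies \eqref{e:cnd} if and only if $H_{ij}=|\xi_i-\xi_j|^2$ for some points $\xi_i$ of a Euclidean space.

Let $\E$ denote the average over agents with weights $\nu_i=t_i/S=\sigma_i/\sum_j\sigma_j$. Translate the points so that $\E\xi=0$. The first-order condition becomes $f_i=L+S|\xi_i|^2$, where $L=\lambda+S\,\E|\xi|^2>0$. Set
\[
p_i=\sqrt{S/L}\;\xi_i,\qquad \tau_i=1+|p_i|^2=f_i/L,\qquad \rho_i=\sqrt{\tau_i},\qquad \kappa=\E[1/\tau],\qquad\bar\rho=\frac1{\E[1/\rho]} .
\]
Since $m_i$ is proportional to $1/\rho_i$ and $\theta=\E m$, we have $m_i/\theta=\bar\rho/\rho_i$. By Jensen's inequality,
\begin{equation}\label{e:means}
1/\kappa\le\bar\rho^2\le(\E\rho)^2\le\E\tau .
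\end{equation}

We also use the tilted average $\tE[\,\cdot\,]=\E[\,\cdot\,/\tau]/\kappa$, for which $\tE\tau=1/\kappa$ and $\tE[\tau p]=0$. Define
\[
q=\tE p,\qquad C=|q|,\qquad h_i=2+2q\cdot p_i-\tau_i,\qquad \ell=\E h=2-\E\tau .
\]
Note that $\tE h=2+2C^2-1/\kappa$. Finally, let
\[
W_{ij}=\frac{\beta G_{ij}a_j}{m_i}=H_{ij}\pi_j=\frac{\nu_j|p_i-p_j|^2}{\tau_j}.
\]
Substituting $|p_i-p_j|^2=\tau_i+\tau_j-2-2p_i\cdot p_j$ gives
\begin{equation}\label{e:W}
\sum_jW_{ij}=1-e_i=1-\kappa h_i,\qquad \sum_jW_{ij}\tau_j=\tau_i-\ell .
\end{equation}
So $h_i=e_i/\kappa$, and $h_i/\rho_i$ is proportional to $b_i$. Hence
\begin{equation}\label{e:eta}
h_j/\rho_j\ge\eta\,h_i/\rho_i>0\quad\text{for all }i,j .
\end{equation}

\medskip
\textit{\textbf{Step 3}: Compare the extreme agents.} Let $i$ maximize $\tau$ and let $j$ minimize it. By \eqref{e:W},
\begin{equation}\label{e:ext}
e_i\tau_{\max}\le\ell\le e_j\tau_{\min}.
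\end{equation}
This gives $b_i\rho_{\max}^3\le b_j\rho_{\min}^3$, so
\begin{equation}\label{e:cube}
\rho_{\max}/\rho_{\min}\le\eta^{-1/3}\le1/\eta .
\end{equation}
If $\tau$ is constant, then $m_i=\theta$ for all $i$ and $\ba=\mu\bs$, so (a)--(c) hold. From now on assume it is not. Then $\eta<1$ and $1<k<\sqrt2$.

\medskip
\textit{\textbf{Step 4}: Prove the lower bound in (b) and (c).} Let $i$ maximize $\tau$, and put $R=|p_i|$, $T=1+R^2$, and $K=\sqrt{\kappa T}$. We show that
\begin{equation}\label{e:low}
K\le k .
\end{equation}
By \eqref{e:means}, this implies $\rho_{\max}\le k\bar\rho$, which is the required bound.

Let $w_j=T-\tau_j=R^2-|p_j|^2\ge0$ and $D=\tE w=T-1/\kappa$. Let $x_j$ be the component of $p_j$ in the direction of $q$ (any direction if $q=0$). Then $\tE x=C$ and $\tE[wx]=TC$. Since $|x_j|\le R$ and $w_j\le(R+x_j)(R-x_j)$, the Cauchy--Schwarz inequality gives
\[
D^2\le\tE[R+x]\;\tE[w(R-x)]=(R+C)(RD-TC).
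\]
Equivalently,
\begin{equation}\label{e:cs}
(T-D)\,C(R+C)\le D(R^2-C^2-D).
\end{equation}
Now use $h_i\le2+2CR-T$, $K^2=1+\kappa D$, and $1/\kappa=T-D$:
\begin{align*}
(2-K^2)\,\tE h-h_i&\ge2D\big(1-\kappa(1+C^2)\big)-2C(R-C)\\
&=2\kappa\big[D(R^2-C^2-D)-(T-D)\,C(R-C)\big].
\end{align*}
The last expression is nonnegative by \eqref{e:cs}. On the other hand, \eqref{e:eta} gives $h_i\,\tE\rho\ge\eta\rho_i\,\tE h$. Since $\tE\rho\le\kappa^{-1/2}$, it follows that $h_i\ge\eta K\,\tE h$. As $\tE h>0$, we conclude that $\eta K\le2-K^2$, which is \eqref{e:low}.

\medskip
\textit{\textbf{Step 5}: Prove the upper bound in (b) and (c).} Define
\[
\phi_j=1-\frac{\tau_{\min}}{\tau_j}\ge0,\qquad \Omega=\frac{\kappa\tau_{\min}}{1-\kappa\tau_{\min}},\qquad \Delta=\E\tau-\frac1\kappa\ge0 .
\]
Then $\E\phi=1-\kappa\tau_{\min}>0$ and
\[
\frac{\E[\phi h]}{\E\phi}=\E h-\Omega(\tE h-\E h)=2-\E\tau-\Omega(\Delta+2C^2).
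\]
Both $\phi$ and $\rho$ are increasing functions of $\tau$, so $\E[\phi\rho]\ge\E\phi\,\E\rho\ge\bar\rho\,\E\phi$.

Fix any agent $i$, and write $J=\bar\rho/\rho_i$, $r=|p_i|$, and $u=q\cdot p_i$, so that $|u|\le Cr$. By \eqref{e:eta},
\[
\frac{\E[\phi h]}{\E\phi}\ge\eta Jh_i=\eta J(1+2u-r^2).
\]
Also $\E\tau\ge\bar\rho^2=J^2(1+r^2)$. Combining these facts gives, for every agent,
\begin{equation}\label{e:key}
2-J^2-\eta J\ \ge\ J(J-\eta)r^2+2\eta Ju+\Omega(\Delta+2C^2).
\end{equation}

Apply this to an agent who minimizes $\tau$. For him $J>1$, and $\eta J\le1$ by \eqref{e:cube}. By \eqref{e:means}, $\kappa\tau_{\min}\ge J^{-2}$, so $\Omega\ge1/(J^2-1)$. The right side of \eqref{e:key} is therefore at least
\[
(J^2-1)r^2-2Cr+\frac{2C^2}{J^2-1}\ge0 .
\]
Hence $J\le k$, which completes (b) and (c). We have also shown that $\Omega\ge1/(k^2-1)$.

\medskip
\textit{\textbf{Step 6}: Prove the upper bound in (a).} Fix any $i$, and keep the notation $J,r,u$. We now know that $1/k\le J\le k$. Let $\zeta$ be a random variable equal to $\bar\rho$ with probability $e_i$ and to $\rho_j$ with probability $W_{ij}$. Since $\mu\sigma_j=a_j\rho_j/\bar\rho$, we have
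\begin{equation}\label{e:zeta}
\frac{b_i+\beta\mu(\G\bs)_i}{\theta}=\frac{M_1}{\rho_i},\qquad M_2=e_i\bar\rho^2+\tau_i-\ell,
\end{equation}
where $M_1$ and $M_2$ are the first two moments of $\zeta$. Using $e_i=\kappa h_i\le1$ and \eqref{e:means},
\[
M_2=e_i(\bar\rho^2-1/\kappa)+\E\tau+2u\le J^2\tau_i+\Delta+2u .
\]
As $M_1^2\le M_2$ and $\tau_i\ge1$, it suffices to show that $\Delta+2u\le k^2-J^2$.

Let $\gamma=1+\eta/(k+J)$, so that $2-J^2-\eta J=\gamma(k^2-J^2)$. By \eqref{e:key},
\[
\gamma(k^2-J^2-\Delta-2u)\ge(\Omega-\gamma)\Delta+\big[J(J-\eta)r^2-2(\gamma-\eta J)u+2\Omega C^2\big].
\]
The first term is nonnegative, because
\[
\Omega\ge\frac1{k^2-1}=1+\frac{\eta k}{k^2-1}\ge1+\eta\ge\gamma .
\]
For the second, $\eta J\le\eta k\le1$ and $J(k+J)\ge1$ give $0\le\gamma-\eta J\le1$. Also $J(J-\eta)\ge\frac1k(\frac1k-\eta)=(k^2-1)/k^2\ge(k^2-1)/2$. So the bracket is at least
\[
\frac{k^2-1}{2}\,r^2-2Cr+\frac{2C^2}{k^2-1},
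\]
which is a perfect square.

\medskip
\textit{\textbf{Step 7}: Prove the lower bound in (a).} Let $j$ minimize $\tau$, and let $\chi=\rho_i/\rho_j$. By \eqref{e:zeta} we need $M_1/\rho_j\ge\chi/k$. Since $\zeta\ge\rho_j$, we may assume $\chi>k$.

We have $\ell\le e_j\tau_j$ by \eqref{e:ext}, $e_i\ge\eta\chi e_j$ by \eqref{e:eta}, and $\eta\chi\le1$ by \eqref{e:cube}. Therefore
\[
M_2/\tau_j\ge e_i+\chi^2-e_j\ge\chi^2-e_j(1-\eta\chi)\ge\chi^2+\eta\chi-1 .
\]
By Steps 4 and 5, $\zeta/\rho_j$ lies in $[1,k^2]\subset[1,2]$. On that interval $s-1\ge(s^2-1)/3$, so
\[
\frac{M_1}{\rho_j}-1\ge\frac{\chi^2+\eta\chi-2}3=\Big(\frac\chi k-1\Big)\frac{k\chi+2}3\ge\frac\chi k-1 .\qedhere
\]
\end{proof}

The next two proofs use the notation of Steps 1 and 2.

\begin{proof}[Proof of Proposition~\ref{p:pair}]
The ratio in question is $\rho_j/\rho_i$, so the bound $\eta^{-1/3}$ is \eqref{e:cube}. For the other bound, we first show that $C\le1/\sqrt{80}$. Suppose not, and let $x$ be the component of $p$ in the direction of $q$. At an agent with $x\ge0$, we use $\tau\ge1+x^2$ to get
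\[
\tfrac58x\tau-x+C\ge\tfrac58x^3-\tfrac38x+C\ge C-\tfrac1{\sqrt{80}}>0 .
\]
At an agent with $x<0$, we use $h>0$, that is, $\tau<2+2Cx$, to get
\[
\tfrac58x\tau-x+C>\tfrac54Cx^2+\tfrac14x+C\ge C-\tfrac1{80C}>0 .
\]
So $\frac58x>(x-C)/\tau$ at every agent. This is impossible, since both sides have mean zero under $\E$.

Now $|p_j-q|^2=1+C^2-h_j<81/80$. Hence $|p_j|<10/\sqrt{80}$, and $1\le\tau_j<9/4$ for all $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:strong}]
Equal efforts by the two ends of a strongest link show that $S_{\min}(y)<2/(\beta\bar g)$ for all $y$. Also $S\,\E[m^2]=\sum_ia_im_i\ge Y^*$. By \eqref{e:low}, which is trivial if $\tau$ is constant, $m_i^2\ge\E[m^2]/2\ge\beta\bar gY^*/4$. So $e_i\le\varepsilon$, and $h$ takes values in $(0,\varepsilon/\kappa]$. Since $\ell>0$, \eqref{e:means} gives $\kappa>1/2$.

Take variances and covariances under $\tE$. The covariance of $\tau$ and $q\cdot p$ is $-C^2/\kappa$, and $2q\cdot p=\tau+h-2$. Thus
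\[
\frac{2C^2}\kappa=-\operatorname{Var}\tau-\operatorname{Cov}(\tau,h)\le\frac{\operatorname{Var}h}4\le\frac{\varepsilon^2}{16\kappa^2},
\]
so $C\le\varepsilon/4$. The previous proof gives $|p_i-p_j|<\sqrt5$. Hence
\[
\tau_i-\tau_j=h_j-h_i+2q\cdot(p_i-p_j)\le4\varepsilon,
\]
and $m_j/m_i=\rho_i/\rho_j\le1+2\varepsilon$ for all $i,j$.

We may assume $\varepsilon<1/3$. Note that $(1-\varepsilon)/(1+2\varepsilon)\ge1-3\varepsilon$. The claims for $a_i/\sigma_i=P'(Y^*)m_i$ and $\beta(\G\ba)_i=(1-e_i)m_i$ follow. Next, $\beta P'(Y^*)(\G\bs)_i=\sum_jW_{ij}\rho_j/\rho_i$. This is at least $(1-\varepsilon)/(1+2\varepsilon)$, and it is at most $1$ by Cauchy--Schwarz and \eqref{e:W}.

Finally, any fixed performance $y$ needs total equity below $2/(\beta\bar gP'(y))$, which vanishes as $\beta\to\infty$. So the principal's value tends to $\sup P$ under either objective. That value is at most $P(Y^*)$, so $Y^*\to\infty$.
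\end{proof}

\section{Three-agent networks}\label{a:three}

\subsection{Sharpness of Theorem~\ref{t:main}}
The case $\eta=1$ is trivial, so let $\eta<1$. Divide the middle terms of (a), (b), (c) by $\theta,\mu,\theta$, and call the results the agent's \emph{balance ratios}. We have $\theta=\sum_ja_j/S$ and $\mu\sigma_j=\theta a_j/m_j$. So the ratios do not involve $P$ once $\ba$ is given, and they extend continuously to all $(\ba,\bb)$ with $\ba\ne0$. Replacing $(\ba,\beta)$ by $(\delta\ba,\beta/\delta)$ leaves them unchanged and multiplies $Y$ and $S$ by $\delta$.

\medskip
\textit{The cheapest profiles.} Take $\G$ and $\bb$ from Example~\ref{ex}, with $\beta=1$ for now. Put $g=k^2-1$, so that $\eta k=1-g$. Write $\ba=(kz_1,kz_2,x)$, $z=z_1+z_2$, and $d=z_1-z_2$. Then
\[
m_3=1+gz,\qquad Y-1=(x+z-1)m_3-gd^2 .
\]
On the set $Y=1$ we thus have $x+z-1=gd^2/m_3$, and
\[
a_1m_1+a_2m_2=z(1-g+gx)+8gz_1z_2=zm_3-gd^2\Big(2-\frac{gz}{m_3}\Big)\le zm_3 .
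\]
By Cauchy--Schwarz, $a_1/m_1+a_2/m_2\ge k^2z/m_3$. Therefore
\[
S\ge\frac{x+k^2z}{m_3}=1+\frac{gd^2}{m_3^2}.
\]
If $d=0$, then $m_1=m_2=m_3/k$ and $S=1$. So $S_{\min}(1)=1$, and the minimizers are exactly
\[
\ba(z)=(kz/2,\ kz/2,\ 1-z),\qquad 0\le z\le1 .
\]
At $\ba(0)$ we have $\theta=1$, and all three balance ratios of agent $1$ equal $1/k$. At $\ba(1)$ we have $\theta=k$, and all three ratios of agent $3$ equal $k$. It therefore suffices to find, for each $z_0\in(0,1)$, optima that are arbitrarily close to $\ba(z_0)$ up to scaling.

\medskip
\textit{Success probability.} Let $\delta>0$ solve $P'(\delta)=\delta$, and set $\beta=1/\delta$. Then $S_{\min}(\delta)=\delta=P'(\delta)$. By Lemma~\ref{l:cost}, every $\delta\ba(z)$ is induced by an optimal allocation. It has $\sigma_1=\sigma_2$ and $\sigma_3=(1-z)/(1+gz)$, which proves the claims in Example~\ref{ex}.

\medskip
\textit{Residual profit.} We break the tie in favor of $z_0$ and then choose $P$. Return to $\beta=1$. Let $v=1/(1+gz)$ and $\psi(v)=(1+g)v^3-gv^2$. On $[1/(1+g),1]$, the function $\psi$ is strictly convex and has positive derivative. Let $v_0$ correspond to $z_0$, and put $\alpha=\psi'(v_0)$. For $\epsilon>0$, perturb the productivities and the target to
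\[
\bb^\epsilon=\bb+\epsilon\alpha(1/k,1/k,1),\qquad y^\epsilon=1+\epsilon(1+\alpha).
\]
Since $\eta\le1/k\le1$, the hypothesis on productivities still holds.

On each ray from the origin, consider the incentive cost at the point where the target is met. It is a smooth function of $\epsilon$ and the ray. We compute its derivative at $\epsilon=0$ on the ray through $\ba(z)$. With efforts fixed, performance rises at rate $\alpha$ and cost falls at rate $\alpha(x+k^2z)/m_3^2=\alpha v$. The remaining unit of performance is obtained by moving along the ray, at cost
\[
\frac{\sum_ia_ib_i/m_i^2}{\sum_ia_im_i}=\frac{1-g^2z}{m_3^3}=\psi(v).
\]
So the derivative is $\psi(v)-\alpha v$, which is uniquely minimized at $v_0$. The set of rays is compact. As $\epsilon\to0$, any limit of perturbed minimizers is therefore an unperturbed minimizer, and has the least derivative among them. So the perturbed minimizers converge to $\ba(z_0)$.

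Fix a neighborhood of $\ba(z_0)$ and a small $\epsilon$. By compactness there are $0<y_1<y^\epsilon<y_2$ such that, with productivities $\bb^\epsilon$, all minimizers for targets in $[y_1,y_2]$ lie in that neighborhood. Let $S_{\min}$ refer to this problem.

Now set $\beta=1/\delta$ and $P(Y)=\widehat P(Y/\delta)$. Here $\widehat P$ is any function satisfying our assumptions on $P$, with $\widehat P(y)=y/(2y_2)$ on $[0,y^\epsilon]$ and $\widehat P'(y_2)\le\delta^3$. The least total equity that induces performance $\delta y$ is $\delta^2S_{\min}(y)/\widehat P'(y)$. For small $\delta$ this exceeds $1$ whenever $y\ge y_2$, so profit there is negative. For $y\le y_1$, profit is at most $y_1/(2y_2)$. At $y=y^\epsilon$, profit tends to the larger value $y^\epsilon/(2y_2)$ as $\delta\to0$. So for small $\delta$ an optimum exists and has $y\in[y_1,y_2]$. This completes the proof of Theorem~\ref{t:main}.\qed

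\subsection{Proof of Proposition~\ref{p:galois}}
We minimize $S$ subject to $Y=\frac54$. Write $A=a_1+a_2$ and $x=a_3$, so that $Y=\frac32A+x(1+A)+a_1a_2$. For $A>0$, Cauchy--Schwarz gives
\[
S\ge\frac x{1+A}+\frac{A^2}{A(\frac32+x)+2a_1a_2},
\]
with equality if $a_1=a_2$. Holding $A$ and $Y$ fixed, raising $a_1a_2$ lowers $x$ and raises the second denominator. So the bound strictly falls until $a_1=a_2$ or $x=0$. When $x=0$ the bound is $A^2/(\frac52-\frac32A)$. This is increasing in $A$, and $A$ is smallest when $a_1=a_2$. Hence every minimizer has $a_1=a_2$.

Put $u=1+A$, which then ranges over $[1,\sqrt{14}-2]$. We obtain
\[
S=\frac{10-4u-u^2}{4u^2}+\frac{4u(u-1)}{u^2+10},\qquad \frac{dS}{du}=\frac{5F(u)}{u^3(u^2+10)^2},
\]
where
\[
F(u)=u^5+15u^4-4u^3-20u^2+20u-100 .
\]
This polynomial is negative on $[0,1]$ and increasing on $[1,\infty)$. At $u=\sqrt{14}-2$ it equals $2320-1328u>0$. So the minimizer is the unique positive root of $F$.

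Since $F(-3)>0>F(0)$, Descartes' rule of signs shows that $F$ has exactly two negative roots. Modulo $3$, $F$ has no root, and its remainders on division by the three monic irreducible quadratics $u^2+1$, $u^2+u+2$, $u^2+2u+2$ are $u+1$, $u+1$, $2$. Thus $F$ is an irreducible quintic over $\mathbb Q$ with exactly two nonreal roots. Its Galois group contains a $5$-cycle and a transposition, so it is the full symmetric group, and no root of $F$ is expressible by radicals. Finally,
\[
\frac{\sigma_3}{\sigma_1}=\frac{(10-4u-u^2)(u^2+10)}{8u^3(u-1)},
\]
so $u$ solves a quartic over $\mathbb Q(\sigma_3/\sigma_1)$. If $\sigma_3/\sigma_1$ were expressible by radicals, then $u$ would be too.\qed

\end{document}
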